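\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ques}[theorem]{Question}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\VC}{VC}

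\title{The exact Sauer--Shelah bound for almost every uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many $r$-element subsets of $[n]$ can a set system of VC-dimension at most $d$ contain? Frankl and Pach proved the upper bound $\binom{n}{d}$ in 1984. For $r=d+1$, they and Erd\H{o}s conjectured that the answer is $\binom{n-1}{d}$, and this was refuted by Ahlswede and Khachatrian.

We show that $\binom{n-1}{d}$ is nevertheless the exact answer for all but a bounded number of uniformities: for every $d$ there is $r_0$ such that the maximum equals $\binom{n-1}{d}$ whenever $r_0\le r\le n-r_0$. The upper bound holds for all antichains whose members have sizes in this range. For $d=2$ and large $n$, we obtain the optimal range of uniformities, $4\le r\le n-4$. The extremal families come from lattice paths, and the upper bound combines polynomials, sunflowers and a count of subcubes.
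\end{abstract}

\section{Introduction}
The \emph{Vapnik--Chervonenkis dimension} measures the complexity of a set system by the patterns that it induces on small sets. It governs uniform convergence in learning theory, and it is by now a standard parameter in discrete geometry and extremal combinatorics.

\begin{defn}
A set system $\cF\subseteq 2^{[n]}$ \emph{shatters} a set $S$ if $\{F\cap S:F\in\cF\}=2^S$. Its \emph{VC-dimension} $\VC(\cF)$ is the maximum size of a shattered set, with $\VC(\emptyset)=-1$.
\end{defn}

The basic extremal result on this parameter is the Sauer--Shelah lemma, which is sharp for all $n$ and $d$.

\begin{lemma}[\cite{Sauer,Shelah,VC}]\label{lem:SS}
If $\cF\subseteq2^{[n]}$ and $\VC(\cF)\le d$, then $|\cF|\le\sum_{i=0}^d\binom ni$.
\end{lemma}

Its uniform analogue has proved much harder. Write $M_d(n,r)$ for the maximum size of a family $\cF\subseteq\binom{[n]}{r}$ with $\VC(\cF)\le d$. Taking complements shows that $M_d(n,r)=M_d(n,n-r)$.

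\begin{theorem}[Frankl and Pach~\cite{FP}]\label{thm:FP}
If $n\ge r\ge d+1$, then $M_d(n,r)\le\binom nd$.
\end{theorem}

Erd\H{o}s~\cite{Erdos} and Frankl and Pach~\cite{FP} conjectured that $M_d(n,d+1)=\binom{n-1}{d}$ for large $n$. Later work has followed three lines.
\begin{enumerate}[(1)]
\item Ahlswede and Khachatrian~\cite{AK} refuted the conjecture by showing that $M_d(n,d+1)\ge\binom{n-1}{d}+\binom{n-4}{d-2}$. Wang, Xu and Zhang~\cite{WXZ} proved that this is sharp for $d=2$ and $n\ge7$. For every $d\ge3$, larger families were found by Tran and Xu~\cite{TX} and by Zhao and Ge~\cite{ZG1}.
\item For $r=d+1$, Theorem~\ref{thm:FP} was improved by Mubayi and Zhao~\cite{MZ} when $d$ is a prime power and $n$ is large, and by Ge, Xu, Yip, Zhang and Zhao~\cite{GXYZZ} for all $d\ge2$ and $n\ge2d+2$. Chao, Xu, Yip and Zhang~\cite{CXYZ} then obtained the bound $\binom{n-1}{d}+O_d(n^{d-1-1/(4d-2)})$, and Yang and Yu~\cite{YY} reduced the error term to $O_d(n^{d-2})$.
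\item The problem of improving Theorem~\ref{thm:FP} for general $r$ was raised in~\cite{GXYZZ}. Zhao and Ge~\cite{ZG2} showed that, for $d\ge1$, the inequality is strict unless $n=r+d$. Ge, Wang, Xu and Zhang~\cite{GWXZ} proved, for large $n$, Frankl's conjecture~\cite{Frankl} that the bound $\binom nd$ holds for all antichains, and showed that only $\binom{[n]}{d}$ and $\binom{[n]}{n-d}$ attain it.
\end{enumerate}

We determine $M_d(n,r)$ exactly, for every $d$ and all but a bounded number of values of $r$. The answer is the value that was conjectured, wrongly, for $r=d+1$.

\begin{theorem}\label{thm:main}
For every $d\ge1$ there is $r_0=r_0(d)$ such that
\[
M_d(n,r)=\binom{n-1}{d}\qquad\text{whenever } r_0\le r\le n-r_0.
\]
\end{theorem}

The obvious generalization of a star, the family of all $r$-sets containing $r-d$ fixed elements, has only $\binom{n-r+d}{d}$ members, so the lower bound requires a different construction. For the upper bound we do not need uniformity. The following result may be viewed as a Hilton--Milner type theorem for Frankl's conjecture.

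\begin{theorem}\label{thm:anti}
For every $d\ge1$ there is $r_0=r_0(d)$ with the following property. If $\cF\subseteq2^{[n]}$ is an antichain with $\VC(\cF)\le d$, and $r_0\le|F|\le n-r_0$ for all $F\in\cF$, then $|\cF|\le\binom{n-1}{d}$.
\end{theorem}

By~\cite{AK}, we must have $r_0\ge d+2$ when $d\ge2$. Our $r_0$ is far larger than this, and in general we do not settle the uniformities below it. For $d=2$, however, we can close the gap.

\begin{theorem}\label{thm:two}
If $n$ is sufficiently large, then $M_2(n,r)=\binom{n-1}{2}$ for all $4\le r\le n-4$.
\end{theorem}

Together with~\cite{WXZ}, this determines $M_2(n,r)$ for every $r$ when $n$ is large. We give the construction in Section~\ref{sec:lower}. Theorem~\ref{thm:anti}, and with it Theorem~\ref{thm:main}, is proved in Section~\ref{sec:upper}, and Theorem~\ref{thm:two} is proved in Section~\ref{sec:two}.

\medskip
{\bf\noindent Notations.} We write $\binom{n}{\le k}=\sum_{i=0}^k\binom ni$; this sum and $\binom nk$ are zero for $k<0$. Members of a set system are also called \emph{points}, and the distance between two points is $|X\triangle Y|$. We write $X+v=X\cup\{v\}$ when $v\notin X$, and $X-v=X\setminus\{v\}$. The family of \emph{traces} of $\cA$ on $V$ is $\cA|_V=\{X\cap V:X\in\cA\}$. For a family $\cJ$ of $d$-sets, $\partial\cJ$ is the family of their $(d-1)$-subsets. All polynomials are real and multilinear, and $x_W=\prod_{i\in W}x_i$.

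For disjoint sets $D$ and $Y$, the \emph{$D$-cube with base $Y$} is $\{Y\cup D':D'\subseteq D\}$. A $\{v\}$-cube is an \emph{edge in direction $v$}. We write $\cA^D$ for the family of bases of the $D$-cubes contained in $\cA$. If $\cA^D$ shatters $S$, then $\cA$ shatters $S\cup D$.

A \emph{sunflower with kernel $X$} is a family of distinct supersets $X_j$ of $X$ whose \emph{petals} $X_j\setminus X$ are pairwise disjoint. The sunflower lemma~\cite{ER} states that every family of sets of size at most $R$ that is large enough in terms of $R$ and $k$ contains a sunflower with $k$ members.

\section{Warm-up: the lower bound via lattice paths}\label{sec:lower}

\begin{theorem}\label{thm:lower}
If $d+1\le r\le n-d$, then $M_d(n,r)\ge\binom{n-1}{d}$.
\end{theorem}

\begin{proof}
Put $\lambda=r-d\ge1$. To each $D\subseteq[n]$ with $|D|\le d$ we associate the walk
\[
h_s=\lambda+2|D\cap[s]|-s\qquad(0\le s\le n).
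\]
Its $s$-th step goes up if $s\in D$ and down otherwise. It starts at $\lambda$ and ends at $h_n\le r+d-n\le0$. Let $X_D$ be the set of steps directed towards the height $1/2$, that is,
\[
X_D=\{s\notin D:h_{s-1}\ge1\}\cup\{s\in D:h_{s-1}\le0\}.
\]
The walk can be recovered from $X_D$ step by step, so the sets $X_D$ are distinct.

\begin{claim}
The family $\{X_D:|D|\le d\}$ has VC-dimension at most $d$.
\end{claim}
\begin{poc}
Let $S=\{s_0<\dots<s_d\}$, and suppose that $X_D\cap S=\{s_i:s_i>\lambda+2i\}$. We show by induction that $|D\cap[s_i]|\ge i+1$, which is absurd for $i=d$. We know that $|D\cap[s_i-1]|\ge i$, and we may assume equality. Then $h_{s_i-1}=\lambda+2i+1-s_i$, so $h_{s_i-1}\le0$ if and only if $s_i\in X_D$. By the definition of $X_D$, this forces $s_i\in D$.
\end{poc}

Let $u(D)$ be the number of steps from $0$ to $1$. Since $\max\{h_s,0\}$ goes from $\lambda$ to $0$, the number of down-steps from heights at least $1$ exceeds the number of up-steps from heights at least $0$ by exactly $\lambda$. Adding the up-steps from heights at most $0$, we obtain
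\[
|X_D|=\lambda+|D|+u(D).
\]

\begin{claim}
For $0\le j\le d$ and $k\ge0$, exactly $\binom{n}{j-k}$ sets $D$ satisfy $|D|=j$ and $u(D)\ge k$.
\end{claim}
\begin{poc}
Such a walk splits uniquely into a first passage from $\lambda$ to $0$, then $2k$ first passages alternately from $0$ to $1$ and from $1$ to $0$, and then a final segment. Reflect each of the $k$ passages from $0$ to $1$. The resulting walk has $j-k$ up-steps, and its cutting times are its first visits to $0,-1,\dots,-2k$. Conversely, every walk of length $n$ from $\lambda$ with $j-k$ up-steps ends at height at most $-2k$. It therefore makes all these visits, and the reflections can be undone.
\end{poc}

We have $|X_D|=r$ exactly when $|D|=d-k$ and $u(D)=k$ for some $k\ge0$. The number of such sets $D$ is
\[
\sum_{k\ge0}\left(\binom{n}{d-2k}-\binom{n}{d-2k-1}\right)=\binom{n-1}{d}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:anti}}\label{sec:upper}
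Our starting point is the identity
\begin{equation}\label{eq:identity}
\binom{n}{\le d}=\binom{n-1}{d}+2\binom{n-1}{\le d-1}.
\end{equation}
In view of Lemma~\ref{lem:SS}, we would like to add $2\binom{n-1}{\le d-1}$ points to $\cF$ while keeping the VC-dimension at most $d$. We look for them in two families, consisting roughly of the points with many upper neighbours and the points with many lower neighbours. Each family has about $\binom{n}{\le d-1}$ members. The members that we cannot use essentially form a family of VC-dimension at most $d-2$, to which induction applies. The result is exact because every error is bounded by a small multiple of a surplus arising in the same count.

\subsection{Cubes and trees}
We evaluate polynomials at points through their characteristic vectors. If $B\subseteq S$ is not a trace of $\cA$ on $S$, then $x_B\prod_{i\in S\setminus B}(x_i-1)$ vanishes on $\cA$. Thus, on $\cA$, the monomial $x_S$ is a linear combination of the $x_W$ with $W\subsetneq S$. In particular, if $\VC(\cA)\le d$, then every function on $\cA$ is a polynomial of degree at most $d$. This idea goes back to~\cite{FP83}.

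The first part of the next lemma is the lower bound in the well-known sandwich theorem; see~\cite{BR,MR}.

\begin{lemma}\label{lem:cubes}
Suppose that $\cA$ contains a $D$-cube for every $D\in\cD$. Then the monomials $x_D$, $D\in\cD$, are linearly independent on $\cA$, and so $|\cA|\ge|\cD|$. If moreover all sets in $\cD$ have size at most $d-1$, and $\sigma$ sets $E$ of size $d-1$ satisfy $|\cA^E|\ge2$, then $|\cA|\ge|\cD|+\sigma/d$.
\end{lemma}
\begin{proof}
Order the monomials by non-decreasing degree. The $D$-cube with base $Y$ defines the functional $f\mapsto\sum_{D'\subseteq D}(-1)^{|D\setminus D'|}f(Y\cup D')$. Its value at $x_W$ is $1$ if $D\subseteq W\subseteq D\cup Y$, and $0$ otherwise. Its first nonzero value is therefore at $x_D$, and the first assertion follows by triangularity.

The difference of the functionals of two distinct $E$-cubes has its first nonzero value at some $x_{E+v}$, and each monomial of degree $d$ arises in this way from at most $d$ sets $E$. This gives at least $\sigma/d$ further independent functionals on $\mathbb{R}^{\cA}$.
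\end{proof}

The second lemma is also classical~\cite{Dudley}. We shall apply it to the families $\cA^E$ with $|E|=d-1$, which were used to study the equality case of Lemma~\ref{lem:SS} in~\cite{RRB}.

\begin{lemma}\label{lem:tree}
Every $\cA\subseteq2^V$ with $\VC(\cA)\le1$ is contained in the vertex set of a tree in $2^V$ that has exactly one edge in each direction $v\in V$.
\end{lemma}
\begin{proof}
After taking symmetric differences with a fixed set, we may assume that $\emptyset\in\cA$. Then any two of the families $\cA_v=\{X\in\cA:v\in X\}$ are nested or disjoint. Order $V$ by non-increasing $|\cA_v|$. Put $Y_v=\{u\le v:\cA_u\supseteq\cA_v\}$ if $\cA_v\ne\emptyset$, and $Y_v=\{v\}$ otherwise. Whenever $v\in X\in\cA$, we have $Y_v=\{u\in X:u\le v\}$. Hence every member of $\cA$, and every set $Y_v-v$, is either empty or of the form $Y_u$. The edges $\{Y_v-v,Y_v\}$ form the required tree.
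\end{proof}

Two vertices of such a tree differ exactly in the directions of the path between them.

\subsection{The closure of a set system}\label{sec:closure}
Let $n>d\ge1$, and let $\cF\subseteq2^{[n]}$ be any family with $\VC(\cF)\le d$. For each $(d+1)$-set $S$, fix a subset $B_S\subseteq S$ with $B_S\notin\cF|_S$. Define
\[
\cC=\{X\subseteq[n]:X\cap S\ne B_S\text{ for all }S\},\qquad \cO=\cC\setminus\cF,\qquad \delta=\binom{n}{\le d}-|\cC|.
\]
Then $\cF\subseteq\cC$ and $\VC(\cC)\le d$, so $\delta\ge0$. We record two properties of $\cC$.
\begin{enumerate}[(C1)]
\item The kernel of a sunflower of $d+2$ points of $\cC$ belongs to $\cC$. Indeed, every $(d+1)$-set avoids one of the petals.
\item If $|T|=d$, then the only possible base of a $T$-cube in $\cC$ is $\Gamma(T)=\{v\notin T:v\notin B_{T+v}\}$. Indeed, any other $T$-cube realizes one of the traces $B_{T+v}$.
\end{enumerate}
Call a set $D$ with $|D|\le d$ \emph{missing} if $\cC$ contains no $D$-cube, and let $\kappa$ be the number of missing sets.

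\begin{lemma}\label{lem:missing}
We have $\kappa\le2^{2d+1}\delta$.
\end{lemma}
\begin{proof}
The polynomials of degree at most $d$ that vanish on $\cC$ form a space of dimension $\delta$. Call such a polynomial \emph{local} if it involves at most $2d+1$ variables, and fix a maximal linearly independent set of local polynomials. We show that, for every missing $d$-set $T$, the monomial $x_T$ occurs in a local polynomial. It then occurs in one of the at most $\delta$ fixed ones. Since every missing set is contained in a missing $d$-set, the lemma follows.

Some point $X$ of the $T$-cube with base $\Gamma(T)$ satisfies $X\cap S=B_S$ for some $S$. Put $W=T\cup S$, so that $|W|\le2d+1$. As in (C2), a $T$-cube in $\cC|_W$ would have base $\Gamma(T)\cap W$, and would contain $X\cap W$. Hence $\cC|_W$ contains no $T$-cube.

Suppose that $x_T$ occurs in no local polynomial. Then, on $\cC|_W$, it lies outside the span of the other monomials of degree at most $d$ in the variables of $W$. So there is a function $\mu:2^W\to\mathbb{R}$, supported on $\cC|_W$, that is orthogonal to all these monomials but not to $x_T$. Let $t\in T$. Every function on $\cC|_{W-t}$ is a polynomial of degree at most $d$, so $\mu$ is orthogonal to all functions that do not depend on $x_t$. This means that $\mu(Y+t)=-\mu(Y)$ for all $Y\subseteq W-t$. The support of $\mu$ therefore contains a $T$-cube, a contradiction.
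\end{proof}

\subsection{Finding a centre}
We prove Theorem~\ref{thm:anti} by induction from $d-2$ to $d$; its statement is trivial for $d=-1$ and $d=0$. Let $d\ge1$ and $\eps=8^{-d}$. We shall choose constants $L,R,k_0,k,k_1,N_0$ in this order, all depending only on $d$. The constant $r_0\ge r_0(d-2)$ is chosen last, and is sufficiently large in terms of all of them.

Suppose that $\cF$ is a counterexample, and keep the notation of Section~\ref{sec:closure}. Then $n\ge2r_0$, and~\eqref{eq:identity} gives
\begin{equation}\label{eq:contra}
|\cO|+\delta<2\binom{n-1}{\le d-1}\le4\binom{n}{d-1}.
\end{equation}
Let $\cU$ consist of the points of $\cO$ that contain a member of $\cF$, and let $\cL=\cO\setminus\cU$. Since $\cF$ is an antichain,
\begin{equation}\label{eq:edge}
X,\,X+v\in\cC\quad\Longrightarrow\quad X\in\cL\ \text{ or }\ X+v\in\cU.
\end{equation}
In particular, every edge in $\cC$ has an end in $\cO$. Put
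\[
\beta=\min\big\{|\cO\setminus(\cA_1\cup\cA_2)|:\VC(\cA_1),\VC(\cA_2)\le d-1\big\}.
\]

For each $(d-1)$-set $E$ we have $\VC(\cC^E)\le1$. Fix a tree $\tau_E$ in $2^{[n]\setminus E}$ containing $\cC^E$, as in Lemma~\ref{lem:tree}. Call its edge in direction $v$ \emph{real} if $E+v$ is not missing. In that case its ends are $\Gamma(E+v)$ and $\Gamma(E+v)+v$, and both lie in $\cC^E$. Call a $d$-set $T$ \emph{inner} if it is missing, or if for some $t\in T$ the edge of $\tau_{T-t}$ in direction $t$ is not incident with a leaf. We first show that inner sets are sparse.

\begin{claim}\label{cl:sparse}
There is $K=K(d)$ such that every family $\cJ$ of inner sets satisfies $|\cJ|\le K(|\partial\cJ|+\beta+\delta)$.
\end{claim}
\begin{poc}
Discard the missing members of $\cJ$. Write each other member as $T=E+t$, where the edge $\{Y,Y+t\}$ of $\tau_E$ is not incident with a leaf. Discard $T$ as well if one end of this edge lies on no other real edge. Such an end lies on a non-real edge and, as a vertex of $\tau_E$, determines $T$. The trees have at most $d\kappa$ non-real edges in total, so we have discarded at most $(2d+1)\kappa$ sets.

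For each remaining $T$, choose further real edges at $Y$ and at $Y+t$, in directions $u$ and $u'$ respectively. For every $E'\subseteq E$, the point $Y\cup E'$ lies on an edge of $\cC$ in direction $u$, and $(Y+t)\cup E'$ lies on an edge of $\cC$ in direction $u'$. All these edges meet $\cO$. Hence $\cO|_V$ contains a $T$-cube whenever $T\subseteq V$ and $u,u'\notin V$. A uniformly random $V\subseteq[n]$ has this property with probability $2^{-d-2}$. By Lemma~\ref{lem:cubes}, the monomials $x_T$, $T\in\cJ$, therefore have rank at least $2^{-d-2}(|\cJ|-(2d+1)\kappa)$ on $\cO$.

On a family of VC-dimension at most $d-1$, each $x_T$ is a combination of the $x_W$ with $W\subsetneq T$, so the rank there is at most $2^{d-1}|\partial\cJ|$. Thus the rank on $\cO$ is at most $2^d|\partial\cJ|+\beta$. The claim now follows from Lemma~\ref{lem:missing}.
\end{poc}

Call a $(d-1)$-set $E$ \emph{short} if at most $L$ of the sets $E+v$ are missing and any two points of $\cC^E$ are at distance at most $L$.

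\begin{claim}\label{cl:short}
If $L$ is large enough in terms of $d$, then at most $\frac{\eps}{2d}(\beta+\delta)$ sets of size $d-1$ are not short.
\end{claim}
\begin{poc}
At most $d\kappa/L$ sets fail the first condition. Let $\ell\ge2d+1$ be large in terms of $d$, and let $L$ be large in terms of $\ell$. Suppose that $E$ fails the second condition, and take $Y,Y'\in\cC^E$ with $|Y\setminus Y'|>L/2$. Repeated application of Ramsey's theorem gives an $\ell$-set $W_E\subseteq Y\setminus Y'$ such that, for each $D\subseteq E$, either all or none of the $d$-sets $D\cup V$ with $V\subseteq W_E$ are inner.

Suppose that the second alternative holds for some $D$, and put $j=d-|D|\ge1$. Fix $t\in W_E$. For every $(j-1)$-set $V_0\subseteq W_E-t$, the edge of $\tau_{D\cup V_0}$ in direction $t$ is incident with a leaf, so all the other edges agree in the coordinate $t$. Also, the edges in the directions of $W_E\setminus V_0$ are real. Thus, for $V\in\binom{W_E-t}{j}$, whether $t\in\Gamma(D\cup V)$ is unaffected by exchanging one element of $V$, and so depends only on $t$. Choose a $(j+1)$-set $V'\subseteq W_E$ whose elements all give the same answer. By (C2), the set $B_{D\cup V'}$ either contains $V'$ or is disjoint from it. But the $E$-cubes with bases $Y$ and $Y'$ realize all such traces on $D\cup V'$, a contradiction.

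Hence all $d$-subsets of $E\cup W_E$ are inner. Let $\cJ$ be the family of all these $d$-sets, over all $E$ failing the second condition. Each such $E$ lies in $\partial\cJ$, and each member of $\partial\cJ$ lies in at least $\ell$ members of $\cJ$. By Claim~\ref{cl:sparse},
\[
\frac{\ell}{d}|\partial\cJ|\le|\cJ|\le K(|\partial\cJ|+\beta+\delta).
\]
The number of sets that are not short is therefore at most $d\kappa/L+K(\beta+\delta)/(\ell/d-K)$. By Lemma~\ref{lem:missing}, this is small enough.
\end{poc}

Fix such an $L$, and put $R=d(L+d)$.

\begin{claim}\label{cl:centre}
There is a set $Q\subseteq[n]$ with $r_0-R\le|Q|\le n-r_0+R$ such that all but at most $\eps(\beta+\delta)$ of the $(d-1)$-sets $E$ are \emph{good}, in the following sense: $E$ is short, and every point of every $E$-cube in $\cC$ is at distance at most $R$ from $Q$.
\end{claim}
\begin{poc}
Join two $(d-1)$-sets if their union has size $d$. Call a path in this graph \emph{clear} if all its vertices are short and no union of two consecutive vertices is missing. Choose $E$ and $E^*$ independently and uniformly, and then choose a uniformly random shortest path between them. This path has at most $d$ vertices. Given its length, each vertex and each union of consecutive vertices is uniformly distributed, by symmetry. Hence we can fix $E^*$ so that the number of sets $E$ with no clear shortest path to $E^*$ is at most
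\[
\frac{\eps}{2}(\beta+\delta)+\frac{d^2\kappa}{n-d+1}\le\eps(\beta+\delta)<\frac12\binom{n}{d-1}.
\]
Here we used Lemma~\ref{lem:missing}, \eqref{eq:contra} and $\beta\le|\cO|$.

In particular $E^*$ is short, so $\cC$ contains an $E^*$-cube. Let $Q$ be one of its points. For a short set $E$, the union of the $E$-cubes in $\cC$ has diameter at most $L+d$, and these unions intersect for consecutive vertices of a clear path. Thus every $E$ with a clear shortest path to $E^*$ is good.

At least $\frac{n-d-L}{2d}\binom{n}{d-1}>|\cO|$ sets of size $d$ contain a good set and are not missing. By Lemma~\ref{lem:cubes}, their cubes cover more than $|\cO|$ points, so they cover a member of $\cF$. This member is at distance at most $R$ from $Q$, which gives the bounds on $|Q|$.
\end{poc}

\subsection{Two families of hubs}
Put $P=[n]\setminus Q$. Both $P$ and $Q$ have at least $r_0-R$ elements. For the rest of the section we move the origin to $Q$. That is, we replace every point $X$ of $\cC,\cF,\cO,\cL,\cU$ by $X\triangle Q$, and every $B_S$ by $B_S\triangle(Q\cap S)$. This preserves cubes and VC-dimension, and (C1) and (C2) hold in the new coordinates. If $E$ is good, then all points of $E$-cubes in $\cC$ now have size at most $R$.

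Write $\cO_P=\cL$ and $\cO_Q=\cU$. From now on $A$ denotes either of $P$ and $Q$, and $A'$ denotes the other. Then~\eqref{eq:edge} takes the symmetric form
\begin{equation}\label{eq:sym}
a\in A\ \text{ and }\ X,\,X+a\in\cC\quad\Longrightarrow\quad X\in\cO_A\ \text{ or }\ X+a\in\cO_{A'}.
\end{equation}

Let $k_0\ge d+2$ be large in terms of $d$ and $R$, and put $k=3k_0(R+2)$. Let $E$ be good. Call $a\notin E$ \emph{available} if $E+a$ is not missing, and in that case let $Y_a$ be the base of the $(E+a)$-cube in $\cC$. All but at most $L+d$ elements are available. We say that $k$ available elements $a\in A$ \emph{support} a set $H$ if $H\subseteq Y_a$ for each of them and the sets $(Y_a\setminus H)+a$ are pairwise disjoint. Such an $H$ is an \emph{$A$-hub} of $E$. By (C1), the $E$-cube with base $H$ is then contained in $\cC$.

There is a constant $k_1$ such that
\begin{equation}\label{eq:support}
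\text{among any $k_1$ available elements of $A$, some $k$ support an $A$-hub of $E$.}
\end{equation}
Indeed, the sets $Y_a+a$ have size at most $R$, so each arises from at most $R$ elements $a$. If $k_1$ is large, then $k+R$ of them form a sunflower. We take $H$ to be its kernel, and discard the at most $R$ members with $a\in H$.

In particular, every good set has an $A$-hub. Select two of its $A$-hubs if it has more than one, and the unique one otherwise. Let $\cT_A$ be the union, over all good $E$, of the $E$-cubes whose bases are the selected $A$-hubs. Let $\cS_A\subseteq\cT_A$ be the same union, taken only over those $E$ whose $A$-hub is unique.

\begin{claim}\label{cl:SA}
We have $\VC(\cS_A)\le d-1$.
\end{claim}
\begin{poc}
Let $|T|=d$ and $X\in\cS_A$. Write $X=H\cup E'$, where $H$ is the unique $A$-hub of a good set $E$ and $E'\subseteq E$. Fewer than $k_1$ available elements $a\in A$ satisfy $Y_a\cap T\ne H\cap T$. Otherwise $k$ of them would support $H$, and $T$ would meet $k>d$ pairwise disjoint sets. Hence, for all but at most $k_1+L+2d$ elements $a\in A$, we have $a\notin T$, and both $X\cap T$ and $(X\cap T)+a$ belong to $\cC|_{T+a}$. If $2^d$ points of $\cS_A$ shattered $T$, then one element $a$ would serve for all of them, and $\cC$ would shatter $T+a$.
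\end{poc}

Let $\sigma$ be the number of pairs $(E,A)$ such that $E$ is good and has more than one $A$-hub. Define
\[
\omega=|\cO_P\setminus\cT_P|+|\cO_Q\setminus\cT_Q|,\qquad s=\delta+\omega+\sigma,\qquad \cW=(\cO_P\setminus\cS_P)\cup(\cO_Q\setminus\cS_Q).
\]
The number $s$ is the surplus that will pay for all errors. We have $|\cW|\le\omega+2^d\sigma$, and $\beta\le|\cW|$ by Claim~\ref{cl:SA}. Therefore
\begin{equation}\label{eq:W}
\beta+\delta\le|\cW|+\delta\le2^ds.
\end{equation}
By Claim~\ref{cl:centre}, all but at most $2^{d-1}\cdot2^d\eps s$ sets of size at most $d-1$ are contained in a good set. Applying Lemma~\ref{lem:cubes} to $\cT_P$ and to $\cT_Q$, we obtain
\begin{equation}\label{eq:T}
|\cT_P|+|\cT_Q|\ge2\binom{n}{\le d-1}+\frac{\sigma}{d}-4^d\eps s.
\end{equation}

\subsection{From sunflowers to edges}
It remains to bound the number of points in $\cT_A\setminus\cO_A$. We shall show that, with few exceptions, these points lie on edges in almost all directions. We begin by describing the exceptions.

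For $X\in\cC$ and $v\notin X$, call the pair $(X,v)$ \emph{broken} if there is $X'\in\cC$ with $X+v\subseteq X'$ and $|X'|\le R+1$, such that $\cC$ contains no edge $\{Y,Y+v\}$ with $X\subseteq Y\subseteq X'-v$.

\begin{claim}\label{cl:broken}
There are at most $K'\delta$ broken pairs, where $K'$ depends only on $d$ and $R$.
\end{claim}
\begin{poc}
For $V\subseteq[n]$, call an edge in $\cC|_V$ \emph{new} if it is not the trace of an edge in $\cC$. Fix $v\in V$. By Lemma~\ref{lem:SS}, the family $\cC|_V$ has at most $\binom{|V|-1}{\le d-1}$ edges in direction $v$. The bases of those that are not new form the family $\cC^{\{v\}}|_{V-v}$. This family contains a $D$-cube whenever $D\subseteq V-v$, $|D|\le d-1$ and $D+v$ is not missing. By Lemma~\ref{lem:cubes}, the number of new edges in direction $v$ is thus at most the number of missing sets containing $v$. In total, $\cC|_V$ has at most $d\kappa$ new edges.

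Let $(X,v)$ be broken, as witnessed by $X'$. For each $Y\notin\cC$ with $X\subseteq Y\subseteq X'$, choose $S_Y$ with $Y\cap S_Y=B_{S_Y}$. Let $W$ be the union of $X'$ and all the sets $S_Y$. Then $|W|\le w:=R+1+(d+1)2^{R+1}$. Suppose that
\[
W\setminus V=X'\setminus(X+v).
\]
Then the traces of $X$ and $X'$ form the edge $\{X,X+v\}$ in $\cC|_V$, and we check that this edge is new. If it were the trace of an edge $\{Z,Z+v\}$ in $\cC$, then $Y=Z\cap W$ would satisfy $X\subseteq Y\subseteq X'-v$. One of $Y$ and $Y+v$ lies outside $\cC$, and so has a forbidden trace on a subset of $W$. The corresponding one of $Z$ and $Z+v$ has the same trace, a contradiction.

A uniformly random $V$ satisfies the displayed condition with probability at least $2^{-w}$, and distinct broken pairs give distinct edges. Hence there are at most $2^wd\kappa$ broken pairs, and we apply Lemma~\ref{lem:missing}.
\end{poc}

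We define a family $\cX$ of \emph{exceptional} points by recursion, from larger sets to smaller ones. A point $X\in\cC$ with $|X|\le R+1$ is exceptional if at least $k_0$ pairs $(X,v)$ are broken, or if $X$ has at least $k_0$ proper supersets of size at most $R+1$ in $\cX\cup\cW$. Double counting gives
\[
k_0|\cX|\le K'\delta+2^{R+1}(|\cX|+|\cW|).
\]
The constant in~\eqref{eq:W} does not depend on $k_0$. Since $k_0$ is large in terms of $d$ and $R$, it follows that
\begin{equation}\label{eq:X}
|\cX|\le\eps s.
\end{equation}

For $X\in\cC$, let $m_A(X)$ be the number of $a\in A$ such that $X$ is not the base of an edge of $\cC$ in direction $a$. If $X$ is the kernel of a sunflower $Z_1,\dots,Z_{d+2}$ in $\cC$, then applying (C1) to the sets $Z_j+a$ shows that
\begin{equation}\label{eq:m}
m_A(X)\le m_A(Z_1)+\dots+m_A(Z_{d+2}).
\end{equation}
An \emph{$A$-flower of order $h$ at $X$} is a sunflower $X_1,\dots,X_h$ in $\cC$ with kernel $X$ and all $|X_j|\le R+1$, together with elements $a_j\in A\cap(X_j\setminus X)$. By the definition of a hub, there is an $A$-flower of order $k$ at every point of $\cT_A$. Put
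\[
N_i=(d+2)^{R+1-i}(k_1+L+d+R)\qquad(0\le i\le R+1).
\]

\begin{claim}\label{cl:key}
Let $X\in\cC\setminus\cX$ have size $i\le R+1$. Then $m_A(X)\le N_i$ in each of the following cases.
\begin{enumerate}[\upshape(a)]
\item There is an $A$-flower of order $3k_0(R+2-i)$ at $X$, and either $X\notin\cO_A$, or $X+a_j\notin\cC$ for all $j$.
\item $X\in\cS_A$.
\end{enumerate}
\end{claim}
\begin{poc}
We use downward induction on $i$, for both choices of $A$ at once. Neither case occurs for $i=R+1$, so let $i\le R$.

We start with (a). Discard the fewer than $k_0$ indices $j$ for which $(X,a_j)$ is broken. For each other $j$, there is an edge $\{X_j',X_j'+a_j\}$ in $\cC$ with $X\subseteq X_j'\subseteq X_j-a_j$. If $X_j'\in\cO_A$, put $Z_j=X_j'$. In this case $Z_j\ne X$, by the hypothesis in (a). Otherwise put $Z_j=X_j'+a_j$, which lies in $\cO_{A'}$ by~\eqref{eq:sym}. The sets $Z_j$ are proper supersets of $X$, and form a sunflower with kernel $X$. Discard the fewer than $k_0$ of them that lie in $\cX\cup\cW$. Each remaining $Z_j$ is not exceptional, and lies in $\cS_A$ in the first case and in $\cS_{A'}$ in the second.

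If the first case occurs at least $d+2$ times, then (b) for these larger sets and~\eqref{eq:m} give $m_A(X)\le(d+2)N_{i+1}=N_i$.

Otherwise the second case occurs at least $3k_0(R+1-i)\ge d+2$ times. Keep exactly $3k_0(R+1-i)$ of these indices. By induction, each satisfies $m_{A'}(Z_j)\le N_{i+1}$. Hence, for all but at most $kN_{i+1}$ elements $b\in A'$, every $Z_j$ is the base of an edge of $\cC$ in direction $b$. For such an element $b$ we have $X+b\in\cC$ by (C1). Moreover, since $|Z_j|\le R$, the sets $Z_j+b$ and the elements $a_j$ form an $A$-flower of order $3k_0(R+1-i)$ at $X+b$. As $A'$ is large and $X\notin\cX$, we can choose $d+2$ such elements $b$ with $X+b\notin\cX\cup\cW$. For each of them $m_A(X+b)\le N_{i+1}$ by induction: we use (b) if $X+b\in\cO_A$, and (a) otherwise. Again~\eqref{eq:m} gives $m_A(X)\le N_i$.

For (b), write $X=H\cup E'$, where $H$ is the unique $A$-hub of a good set $E$ and $E'\subseteq E$. If $m_A(X)>N_i$, then at least $k_1$ available elements $a\in A\setminus X$ satisfy $X+a\notin\cC$. By~\eqref{eq:support}, some $k$ of them support $H$. The corresponding sets $(Y_a\cup E')+a$ form an $A$-flower of order $k$ at $X$, and (a) gives $m_A(X)\le N_i$, a contradiction.
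\end{poc}

\subsection{The final count}
Put $\cB_A=\cT_A\setminus\cO_A$ and $\cB=(\cB_P\cup\cB_Q)\setminus\cX$.

\begin{claim}\label{cl:B}
We have $\VC(\cB)\le d-2$.
\end{claim}
\begin{poc}
Let $X\in\cB_A\setminus\cX$. By Claim~\ref{cl:key}(a), $X$ is the base of an edge of $\cC$ in all but at most $N_0$ directions $a\in A$. For these directions, $X+a\in\cO_{A'}$ by~\eqref{eq:sym}. Fewer than $k_0$ of the points $X+a$ lie in $\cX\cup\cW$, and the others satisfy $m_{A'}(X+a)\le N_1$ by Claim~\ref{cl:key}(b). Then~\eqref{eq:m} gives $m_{A'}(X)\le N_0$ as well. It follows that $X$ is the base of a $\{p,q\}$-cube in $\cC$ for all pairs $(p,q)\in P\times Q$, apart from a proportion of at most $(3N_0+k_0)/(r_0-R)$.

Suppose that $2^{d-1}$ points of $\cB$ shatter a $(d-1)$-set $E$. Since $r_0$ is large, one pair $(p,q)$ with $p,q\notin E$ serves for all of them. Then $\cC$ shatters $E\cup\{p,q\}$, a contradiction.
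\end{poc}

In the original coordinates, $\cB\cap\cF$ is a subfamily of our antichain, and it has VC-dimension at most $d-2$. The induction hypothesis gives $|\cB\cap\cF|\le\binom{n-1}{d-2}$. Since $\cB_P\cap\cB_Q\subseteq\cF$, Lemma~\ref{lem:SS} and~\eqref{eq:X} yield
\begin{align*}
|\cB_P|+|\cB_Q|&\le|\cB|+|\cB\cap\cF|+2|\cX|\\
&\le\binom{n}{\le d-2}+\binom{n-1}{d-2}+2\eps s=2\binom{n-1}{\le d-2}+2\eps s.
\end{align*}
Combining this with~\eqref{eq:T}, we find that
\begin{align*}
|\cO|+\delta&=\delta+\omega+|\cT_P|+|\cT_Q|-|\cB_P|-|\cB_Q|\\
&\ge2\binom{n}{\le d-1}-2\binom{n-1}{\le d-2}+\Big(\frac1d-(4^d+2)\eps\Big)s\ \ge\ 2\binom{n-1}{\le d-1},
\end{align*}
because $d(4^d+2)\le8^d$. This contradicts~\eqref{eq:contra} and proves Theorem~\ref{thm:anti}. Together with Theorem~\ref{thm:lower}, it also proves Theorem~\ref{thm:main}.\qed

\section{Proof of Theorem~\ref{thm:two}}\label{sec:two}
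By Theorems~\ref{thm:main} and~\ref{thm:lower} and complementation, it suffices to prove the upper bound for a fixed $r\ge4$ as $n\to\infty$. Suppose that $\cF\subseteq\binom{[n]}{r}$ satisfies $\VC(\cF)\le2$ and $|\cF|>\binom{n-1}{2}$. Define $\cC$, $\cO$ and $\delta$ as in Section~\ref{sec:closure}, with $d=2$. After enlarging $\cF$, we may assume that $\cF=\cC\cap\binom{[n]}{r}$. By~\eqref{eq:identity}, we have $|\cO|+\delta<2n$.

Put $\cC(e)=\{X\in\cC:e\in X,\ |X|\le r\}$. For every pair $T$,
\begin{equation}\label{eq:link}
\text{at most $4r$ elements $e$ are such that $\cC(e)$ shatters $T$.}
\end{equation}
Indeed, suppose that four points of $\cC$ of size at most $r$ shatter $T$, and that $e$ lies in none of them. If $\cC(e)$ shattered $T$, then $\cC$ would shatter $T+e$.

\begin{claim}
There is an $(r-2)$-set $H$ such that $V=\{e\notin H:H+e\in\cC\}$ has size $n-o(n)$.
\end{claim}
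\begin{poc}
By Lemma~\ref{lem:missing}, only $O(n)$ pairs $T$ are missing. By Lemma~\ref{lem:cubes}, the $T$-cube lies inside $\cO$ for only $O(n)$ pairs. In all other cases its largest point has size at most $r+2$, so this point lies in $\cO$ for only $O(n)$ further pairs. For each remaining pair $T$, the base $\Gamma(T)$ has size $r-2$, and we call it the \emph{colour} of $T$.

If a colour $H$ appears at an element $e$, then $H+e\in\cO$, so there are $O(n)$ such incidences. Call a colour \emph{big} if it appears at more than $n^{0.9}$ elements. The union $U$ of the big colours has size $O(n^{0.1})$, and all but $O(n^{1.9})$ pairs have a big colour. Call $e\notin U$ \emph{typical} if all but at most $n^{0.95}$ pairs containing $e$ have a big colour, and $\cC(e)$ shatters no pair in $U$. By~\eqref{eq:link}, all but $o(n)$ elements are typical. If only one big colour appears at some typical element, then this colour is the required set.

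Otherwise, for each typical $e$, \emph{mark} the points $H+e$ for two big colours $H$ appearing at $e$. We have marked $2n-o(n)$ distinct points of $\cO$. Hence $\delta=o(n)$, and only $o(n)$ points of $\cO$ are unmarked. In particular, only two big colours appear at some typical element. One of them, say $H$, appears at $n/2-o(n)$ or more elements $e$, and $H+e$ is marked for all but $o(n)$ of these.

Fix distinct $a,a'\in H$. The family $\cC$ has at least $|\cC|-\binom{n-1}{\le2}=n-\delta$ edges in direction $a$. They are disjoint, and each has an end in $\cO$. All but $o(n)$ of them avoid the unmarked points of $\cO$, and so have a marked base. The two marked points of a typical $e$ cannot both be such bases, since $\cC(e)$ would then shatter a pair in $U$. So exactly one of them is, for all but $o(n)$ elements $e$, and the same holds for $a'$. Choose $e$ with both properties and with $H+e$ marked. Its other marked point $X$ must be the base of both edges. Then $X$, $X+a$, $X+a'$ and $H+e$ shatter $\{a,a'\}$, although $e$ is typical. This contradiction proves the claim.
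\end{poc}

For distinct $x,y\notin V$, let $\cF_{xy}=\{G\subseteq[n]\setminus\{x,y\}:G+x,\,G+y\in\cF\}$. This family is $(r-1)$-uniform and has VC-dimension at most $1$. Let $\iota(x,y)$ be the number of traces of $\cC$ on $[n]\setminus\{x,y\}$ that are not traces of $\cF$. Since $\cF$ has $|\cF|-|\cF_{xy}|$ traces there, and $\binom{n-2}{\le2}=\binom{n-1}{2}+1\le|\cF|$, Lemma~\ref{lem:SS} gives
\begin{equation}\label{eq:iota}
|\cF_{xy}|\ge\iota(x,y).
\end{equation}
For $e\in V$, the trace of $H+e$ is counted by $\iota(x,y)$ unless $H+e+v\in\cF$ for some $v\in\{x,y\}\setminus H$. As $H+v\notin\cC$, property (C1) allows at most three such $e$ for each $v$. Thus $|\cF_{xy}|\ge n-o(n)$, and by Lemma~\ref{lem:SS} the members of $\cF_{xy}$ cover $n-o(n)$ elements.

Let $Z$ be any set with $H\subseteq Z\subseteq[n]\setminus V$ and $|Z\setminus H|\le2$. All but $o(n)$ elements $e\in V$ have the following two properties: $e$ lies in a member of $\cF_{xy}$ for all distinct $x,y\in Z$, and $\cC(e)$ shatters no pair in $Z$. For such an $e$, no point of $\cC(e)$ omits two elements of $H$ or contains two elements of $Z\setminus H$, because the other three traces on each such pair already occur. We draw two conclusions.

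First, suppose that we could take $Z=H\cup\{v,v'\}$ with distinct $v,v'\notin H$. Fix distinct $a,a'\in H$. The point $H+e$ and the families $\cF_{av}$, $\cF_{av'}$ and $\cF_{a'v}$ show that $\cC(e)|_Z$ contains
\[
H,\qquad H-a+v,\qquad H-a+v',\qquad H-a'+v.
\]
These sets shatter $\{a,v\}$, a contradiction. Hence $|V|\ge n-r+1$.

Second, take $Z=H$ and $b\in H$. All but $o(n)$ elements $e$ lie in a member of $\cF$ whose trace on $H$ is $H-b$. The sunflower lemma and (C1) give a point $X_b\in\cC$ with $|X_b|<r$ and $X_b\cap H=H-b$.

Finally, $H\in\cC$ by (C1). For distinct $a,a'\in H$, consider $H$, the points $H+e$ with $e\in V$, and the points $X_b$ with $b\in H\setminus\{a,a'\}$. They are distinct, contain both $a$ and $a'$, and have size less than $r$. By~\eqref{eq:iota},
\[
|\cF_{aa'}|\ge\iota(a,a')\ge1+(n-r+1)+(r-4)=n-2.
\]
By Lemma~\ref{lem:tree}, $\cF_{aa'}$ is an independent set in a tree with $n-1$ vertices and one edge in each of $n-2$ directions. It must therefore be the set of leaves of a star. These leaves have equal size only if that size is $1$ or $n-3$, whereas their size is $r-1$. This contradiction proves Theorem~\ref{thm:two}.\qed

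\section{Concluding remarks}
We have shown that the uniform version of the Sauer--Shelah lemma has the exact answer $\binom{n-1}{d}$ as soon as $r$ and $n-r$ are large in terms of $d$. The larger families of~\cite{AK,TX,ZG1} thus have no analogues away from the two ends of the range of uniformities. Our constant $r_0(d)$ is very large, because the proof uses Ramsey's theorem, and Theorem~\ref{thm:two} suggests that much more may be true.

\begin{ques}
Let $d\ge3$ and let $n$ be sufficiently large. Is $M_d(n,r)=\binom{n-1}{d}$ for all $d+2\le r\le n-d-2$?
\end{ques}

By Theorem~\ref{thm:lower}, only the upper bound is in question. Our method does not determine $M_d(n,d+1)$ for $d\ge3$; for $d=3$, a conjectured value is given in~\cite{TX}.

\begin{thebibliography}{99}
\small
\bibitem{AK} R.~Ahlswede and L.~H. Khachatrian. Counterexample to the Frankl--Pach conjecture for uniform, dense families. \emph{Combinatorica}, 17:299--301, 1997.
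\bibitem{BR} B.~Bollob\'as and A.~J. Radcliffe. Defect Sauer results. \emph{J. Combin. Theory Ser. A}, 72:189--208, 1995.
\bibitem{CXYZ} T.-W. Chao, Z.~Xu, C.~H. Yip, and S.~Zhang. Uniform set systems with small VC-dimension. \emph{Int. Math. Res. Not.}, Paper No. rnaf269, 2025.
\bibitem{Dudley} R.~M. Dudley. The structure of some Vapnik--\v{C}ervonenkis classes. In \emph{Proceedings of the Berkeley Conference in Honor of Jerzy Neyman and Jack Kiefer}, Vol.~II. Wadsworth, 1985.
\bibitem{Erdos} P.~Erd\H{o}s. On some problems in graph theory, combinatorial analysis and combinatorial number theory. In \emph{Graph Theory and Combinatorics (Cambridge, 1983)}, pages 1--17. Academic Press, 1984.
\bibitem{ER} P.~Erd\H{o}s and R.~Rado. Intersection theorems for systems of sets. \emph{J. London Math. Soc.}, 35:85--90, 1960.
\bibitem{Frankl} P.~Frankl. Traces of antichains. \emph{Graphs Combin.}, 5:295--299, 1989.
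\bibitem{FP83} P.~Frankl and J.~Pach. On the number of sets in a null $t$-design. \emph{European J. Combin.}, 4:21--23, 1983.
\bibitem{FP} P.~Frankl and J.~Pach. On disjointly representable sets. \emph{Combinatorica}, 4:39--45, 1984.
\bibitem{GWXZ} G.~Ge, H.~Wang, Z.~Xu, and Y.~Zhang. Largest Sperner families with bounded VC-dimension. arXiv:2611.06860, 2026.
\bibitem{GXYZZ} G.~Ge, Z.~Xu, C.~H. Yip, S.~Zhang, and X.~Zhao. The Frankl--Pach upper bound is not tight for any uniformity. \emph{J. Combin. Theory Ser. A}, 217:106078, 2026.
\bibitem{MR} S.~Moran and C.~Rashtchian. Shattered sets and the Hilbert function. arXiv:1511.08245, 2015.
\bibitem{MZ} D.~Mubayi and Y.~Zhao. On the VC-dimension of uniform hypergraphs. \emph{J. Algebraic Combin.}, 25:101--110, 2007.
\bibitem{RRB} J.~H. Rubinstein, B.~I.~P. Rubinstein, and P.~L. Bartlett. Bounding embeddings of VC classes into maximum classes. arXiv:1401.7388, 2014.
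\bibitem{Sauer} N.~Sauer. On the density of families of sets. \emph{J. Combin. Theory Ser. A}, 13:145--147, 1972.
\bibitem{Shelah} S.~Shelah. A combinatorial problem; stability and order for models and theories in infinitary languages. \emph{Pacific J. Math.}, 41:247--261, 1972.
\bibitem{TX} T.~Tran and Z.~Xu. Beating the Ahlswede--Khachatrian bound for the Erd\H{o}s--Frankl--Pach problem. arXiv:2606.23469, 2026.
\bibitem{VC} V.~N. Vapnik and A.~Ya. Chervonenkis. On the uniform convergence of relative frequencies of events to their probabilities. \emph{Theory Probab. Appl.}, 16:264--280, 1971.
\bibitem{WXZ} J.~Wang, Z.~Xu, and S.~Zhang. Largest $3$-uniform set systems with VC-dimension $2$. arXiv:2505.07756, 2025.
\bibitem{YY} T.~Yang and X.~Yu. Maxmum size of a uniform family with bounded VC-dimension. arXiv:2508.14334, 2025.
\bibitem{ZG1} X.~Zhao and G.~Ge. Recursive lifting beyond the Ahlswede--Khachatrian construction. arXiv:2607.04858, 2026.
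\bibitem{ZG2} X.~Zhao and G.~Ge. Katona's shadow equality persists under bounded VC-dimension. arXiv:2611.24505, 2026.
\end{thebibliography}
\end{document}
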